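\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Critical mass scattering for the cubic-quintic NLS]{A short proof
of scattering at the critical mass for the 2D cubic-quintic
Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carles and Sparber proved that finite variance solutions of the planar
cubic-quintic Schr\"odinger equation scatter if their mass does not
exceed that of the cubic ground state. We give a short and direct proof
of this theorem. The pseudo-conformal law provides one time at which the
solution is small in a scale-invariant sense, and one Strichartz estimate
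does the rest. No compactness argument or description of minimal mass
blow-up is needed, and critical and subcritical masses are treated
together. The proof also gives a rate of convergence, and scattering for
slightly larger masses under a bound on the initial variance.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Basic setting}
This note is about the large time behavior of solutions to the
cubic-quintic nonlinear Schr\"odinger equation (NLS) in the plane,
\begin{equation}\label{eq:nls}
  i\partial_t u+\frac12\Delta u=F(u):=-|u|^2u+|u|^4u,\quad x\in\R^2,
  \qquad u_{\mid t=0}=u_0.
\end{equation}
The initial data are taken in the conformal space
\[
  \Sigma=\{f\in H^1(\R^2),\ xf\in L^2(\R^2)\},\qquad
  \|f\|_\Sigma=\|f\|_{L^2}+\|\nabla f\|_{L^2}+\|xf\|_{L^2}.
\]
We write $U(t)=e^{i\frac t2\Delta}$ for the free group and
$J(t)=x+it\nabla$ for the Galilean operator. They satisfy
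\begin{equation}\label{eq:J}
  J(t)=U(t)\,x\,U(-t)=it\,e^{i|x|^2/(2t)}\,\nabla\,e^{-i|x|^2/(2t)},
\end{equation}
the last expression being valid for $t\ne0$. Three quantities are
attached to a solution:
\smallbreak

$\bullet$ Mass: $M(u)=\|u(t)\|_{L^2}^2$.
\smallbreak

$\bullet$ Energy: $E(u)=\frac12\|\nabla u(t)\|_{L^2}^2
-\frac12\|u(t)\|_{L^4}^4+\frac13\|u(t)\|_{L^6}^6$.
\smallbreak

$\bullet$ Pseudo-conformal energy: $P(t)=\|J(t)u(t)\|_{L^2}^2
-t^2\|u(t)\|_{L^4}^4+\frac23t^2\|u(t)\|_{L^6}^6$.
\smallbreak

The following facts are classical, and hold for data of any size. See
\cite[Chapter~4, Sections~6.5 and~7.2]{Cazenave}; the law
\eqref{eq:pc} is due to Ginibre and Velo \cite{GV}.

\begin{proposition}[Cauchy problem]\label{prop:cauchy}
For every $u_0\in\Sigma$, \eqref{eq:nls} has a unique solution
$u\in C(\R;\Sigma)$. Its mass and energy are constant, it is bounded in
$H^1(\R^2)$, and
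\begin{equation}\label{eq:pc}
  P(t)+\frac43\int_0^t s\|u(s)\|_{L^6}^6\,ds=\|xu_0\|_{L^2}^2,
  \quad t\in\R.
\end{equation}
\end{proposition}

The $H^1$ bound, and hence global existence, comes from the pointwise
inequality
\begin{equation}\label{eq:pointwise}
  |u|^4-\tfrac23|u|^6\le\tfrac38|u|^2,
\end{equation}
which gives $\|\nabla u\|_{L^2}^2\le 2E(u)+\frac38M(u)$. To check the
constants in \eqref{eq:pc}, set $V(t)=\|xu(t)\|_{L^2}^2$. Then
$P=V-tV'+2t^2E(u)$, and the virial identity reads
$V''=4E(u)+\frac43\|u\|_{L^6}^6$.

\subsection{Scattering up to the critical mass}
Denote by $Q$ the positive radial $H^1$ solution of
$-\frac12\Delta Q+Q-Q^3=0$ on $\R^2$. With this normalization,
Weinstein's sharp Gagliardo--Nirenberg inequality \cite{Weinstein} is
\begin{equation}\label{eq:sharp}
  \|f\|_{L^4}^4\le\frac{M(f)}{M(Q)}\|\nabla f\|_{L^2}^2,
  \quad f\in H^1(\R^2).
\end{equation}
Our purpose is to give a simple proof of the following result. It is
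\cite[Theorem~1.8]{CS}, with a rate of convergence added.

\begin{theorem}[Scattering up to the critical mass]\label{theo:main}
Assume that $u_0\in\Sigma$ and $\|u_0\|_{L^2}\le\|Q\|_{L^2}$, and let
$u$ solve \eqref{eq:nls}. Then there are $u_\pm\in\Sigma$ for which
\[
  \|U(-t)u(t)-u_\pm\|_\Sigma=\mathcal O\bigl(|t|^{-3/4}\bigr)
  \quad\text{as }t\to\pm\infty.
\]
\end{theorem}

If $M(u_0)<M(Q)$, then \eqref{eq:pc} and \eqref{eq:sharp} bound
$\|J(t)u(t)\|_{L^2}$ at once. The difficulty is the case of equality,
where this coercivity is lost. There, Carles and Sparber \cite{CS} argue
by contradiction. After a pseudo-conformal transform they face a minimal
mass blow-up, and they follow the analysis of Merle \cite{Merle} in the
form given by Hmidi and Keraani \cite{HK}. A compactness theorem
identifies the blow-up profile as $Q$. Truncated virial estimates and an
inequality of Banica \cite{Banica} then bound the blow-up rate from
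below. Finally, scattering is deduced from global Strichartz bounds, using
\cite{TVZ}.

For data that are only in $H^1$, scattering in $H^1$ was proved by Cheng
\cite{Cheng} below the critical mass. At the critical mass it was proved
by Murphy \cite{Murphy} for radial data, and recently by Yang, Zhang and
Liu \cite{YZL} in general. These results lead to another proof of
scattering in $\Sigma$, but a much longer one: they rest on profile
decompositions and on Dodson's theorem for the cubic equation
\cite{Dodson}. We neither use nor recover them.

Our proof makes no attempt to restore coercivity. It relies on the fact
that a much weaker bound on $Ju$, at a single time, is enough.

\begin{proposition}[Scattering criterion]\label{prop:criterion}
For every $m>0$ there is $\delta>0$ with the following property. If
$u_0\in\Sigma$, $M(u_0)\le m$, and the solution of \eqref{eq:nls}
satisfies
\begin{equation}\label{eq:small}
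  \|J(T)u(T)\|_{L^2}\le\delta\sqrt T\quad\text{for some }T\ge1,
\end{equation}
then there is $u_+\in\Sigma$ such that
$\|U(-t)u(t)-u_+\|_\Sigma=\mathcal O(t^{-3/4})$ as $t\to+\infty$.
\end{proposition}

A time $T$ as in \eqref{eq:small} is supplied by the estimate
$\int_0^\infty t\|u(t)\|_{L^6}^6dt<\infty$. This estimate already appears
in \cite{CS}, where it is set aside because it does not imply
$u\in L^3_tL^6_x$.

The mechanism has a classical ancestor. Through the pseudo-conformal
transform, Proposition~\ref{prop:criterion} corresponds to the lower bound
$|\tau|^{-1/2}$ for the $H^1$ norm of a solution of the cubic equation
blowing up at $\tau=0$, which follows from local theory alone
\cite{CW90}. The idea of confronting such a lower bound with the
pseudo-conformal law goes back to the work of Cazenave and Weissler
\cite{CW92} on defocusing power nonlinearities; see also \cite{NO}. For
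sums of mass-subcritical powers, a related criterion, in terms of a
uniform bound on $\|J(t)u(t)\|_{L^2}$, is given in \cite{BFGV}. The
contribution of this note is the observation that this elementary
mechanism settles the critical mass case of \eqref{eq:nls}, with exponents
that match exactly.

\subsection{Above the critical mass}
Since the argument is quantitative, it reaches slightly beyond $M(Q)$.

\begin{proposition}[Slightly supercritical mass]\label{prop:above}
There is an absolute constant $c_0>0$ such that, for every $R\ge1$, the
conclusion of Theorem~\ref{theo:main} holds for all $u_0\in\Sigma$ with
\[
  \|xu_0\|_{L^2}\le R,\qquad M(u_0)\le\bigl(1+e^{-c_0R^2}\bigr)M(Q).
\]
\end{proposition}

The excess of mass has to depend on $R$, since solitary waves exist at
every mass larger than $M(Q)$ \cite[Theorem~1.9]{CS}. The stability of
these waves, which is the other topic of \cite{CS}, is not discussed here.
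\smallbreak

Section~\ref{sec:dispersive} contains the complete proofs of
Proposition~\ref{prop:criterion} and Theorem~\ref{theo:main}.
Proposition~\ref{prop:above}, which is only a by-product, is proved in
Section~\ref{sec:above}.

\section{Dispersive behavior up to the critical mass}
\label{sec:dispersive}

\subsection{A space-time estimate}
Besides Proposition~\ref{prop:cauchy} and \eqref{eq:sharp}, we use two
standard inequalities. The first is the dual form of Strichartz's estimate
\cite{Strichartz}: for any interval $I$, and with a constant independent
of $I$,
\begin{equation}\label{eq:strichartz}
  \Bigl\|\int_IU(-s)G(s)\,ds\Bigr\|_{L^2}
  \le C\|G\|_{L^{4/3}(I\times\R^2)}.
\end{equation}
The second is the usual Gagliardo--Nirenberg inequality. Applied to
$e^{-i|x|^2/(2s)}f$, with $f\in\Sigma$ and $s>0$, it becomes by
\eqref{eq:J}
\begin{equation}\label{eq:GN}
  \|f\|_{L^r}\le C_r\|f\|_{L^2}^{2/r}
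  \Bigl(\frac{\|J(s)f\|_{L^2}}{s}\Bigr)^{1-2/r},\quad 2\le r<\infty.
\end{equation}

Set $v(t)=U(-t)u(t)$. Then $v$ has the same $L^2$ and $\dot H^1$ norms as
$u$, and $\|xv(t)\|_{L^2}=\|J(t)u(t)\|_{L^2}$, which is a continuous
function of $t$.

\begin{lemma}[Basic estimate]\label{lem:basic}
Let $u_0\in\Sigma$ with $M(u_0)\le m$, and let $1\le a\le b$. Suppose that
$\|xv(s)\|_{L^2}\le K$ for all $s\in[a,b]$, and put $k=K/\sqrt a$. Then,
for $A\in\{\mathrm{Id},\nabla,x\}$,
\[
  \|Av(b)-Av(a)\|_{L^2}\le C_m\bigl(k^{3/2}+k^{7/2}\bigr)
  \sup_{a\le s\le b}\|Av(s)\|_{L^2},
\]
where $C_m$ depends only on $m$.
\end{lemma}

\begin{proof}
Let $B(s)=U(s)AU(-s)$, so that $B(s)$ is $\mathrm{Id}$, $\nabla$ or
$J(s)$, and $\|B(s)u(s)\|_{L^2}=\|Av(s)\|_{L^2}$. Duhamel's formula gives,
in the sense of tempered distributions,
\begin{equation}\label{eq:duhamel}
  Av(b)-Av(a)=-i\int_a^bU(-s)B(s)F(u(s))\,ds.
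\end{equation}
In all three cases we have, almost everywhere,
\[
  |BF(u)|\le5\bigl(|u|^2+|u|^4\bigr)|Bu|.
\]
For $B=\nabla$ this is the chain rule. The case $B=J$ reduces to it by
\eqref{eq:J}, because $F(e^{i\theta}z)=e^{i\theta}F(z)$ for real $\theta$.
H\"older's inequality with $\frac34=\frac14+\frac12$, followed by
\eqref{eq:GN} with $r=8$ and $r=16$, yields for $s\in[a,b]$
\begin{align*}
  \|B(s)F(u(s))\|_{L^{4/3}}
  &\le5\bigl(\|u(s)\|_{L^8}^2+\|u(s)\|_{L^{16}}^4\bigr)\|Av(s)\|_{L^2}\\
  &\le C(m)\bigl((K/s)^{3/2}+(K/s)^{7/2}\bigr)\|Av(s)\|_{L^2}.
\end{align*}
In $L^{4/3}(a,\infty)$, the function $s\mapsto(K/s)^{3/2}$ has norm
$K^{3/2}a^{-3/4}=k^{3/2}$, and $s\mapsto(K/s)^{7/2}$ has norm at most
$K^{7/2}a^{-11/4}\le k^{7/2}$. It remains to apply \eqref{eq:strichartz}
to \eqref{eq:duhamel}.
\end{proof}

\subsection{The scattering criterion}
We prove Proposition~\ref{prop:criterion} by using the lemma twice. Fix
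$\delta>0$ so small that
$C_m\bigl((2\delta)^{3/2}+(2\delta)^{7/2}\bigr)\le\frac14$. Let $T$ be as
in \eqref{eq:small} and put $K=2\delta\sqrt T$, so that
$\|xv(T)\|_{L^2}\le K/2$.
\smallbreak

\noindent{\bf Step 1. Uniform bound.}
Suppose that $\|xv\|_{L^2}$ reaches the value $K$ after time $T$, and let
$b>T$ be the first time at which it does. Lemma~\ref{lem:basic} on
$[T,b]$, with $A=x$ and $k=2\delta$, gives
\[
  K=\|xv(b)\|_{L^2}\le\frac K2+\frac K4,
\]
which is absurd. Hence $\|xv(t)\|_{L^2}<K$ for all $t\ge T$. Since $u$ is
bounded in $H^1$, it follows that $v$ is bounded in $\Sigma$ on
$[T,\infty)$.
\smallbreak

\noindent{\bf Step 2. Convergence.}
For $T\le a\le b$, Lemma~\ref{lem:basic} now applies with the same $K$
and $k=K/\sqrt a$. Summing over the three choices of $A$, we find
\[
  \|v(b)-v(a)\|_\Sigma\le C\,a^{-3/4},
\]
with $C$ independent of $a$ and $b$. Thus $v(t)$ has a limit $u_+$ in
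$\Sigma$ as $t\to+\infty$, and letting $b\to\infty$ gives the rate.
\qed

\subsection{Proof of Theorem~\ref{theo:main}}
For any $u_0\in\Sigma$ and $t>0$, \eqref{eq:pc} implies
$P(t)\le\|xu_0\|_{L^2}^2$, and therefore
$\|J(t)u(t)\|_{L^2}^2\le\|xu_0\|_{L^2}^2+t^2\|u(t)\|_{L^4}^4$. By the
Cauchy--Schwarz inequality $\|u\|_{L^4}^4\le\|u\|_{L^2}\|u\|_{L^6}^3$, we
obtain
\begin{equation}\label{eq:key}
  \frac{\|J(t)u(t)\|_{L^2}^2}{t}\le\frac{\|xu_0\|_{L^2}^2}{t}
  +\|u_0\|_{L^2}\bigl(t^2\|u(t)\|_{L^6}^6\bigr)^{1/2}.
\end{equation}
On the other hand, \eqref{eq:sharp} applied to $e^{-i|x|^2/(2t)}u(t)$
shows that
\begin{equation}\label{eq:lower}
  P(t)\ge\Bigl(1-\frac{M(u_0)}{M(Q)}\Bigr)\|J(t)u(t)\|_{L^2}^2.
\end{equation}

Now assume $M(u_0)\le M(Q)$. Then $P\ge0$ on $(0,\infty)$, and
\eqref{eq:pc} gives
\[
  \int_0^\infty t^2\|u(t)\|_{L^6}^6\,\frac{dt}{t}
  \le\frac34\|xu_0\|_{L^2}^2.
\]
As $1/t$ is not integrable at infinity, $t^2\|u(t)\|_{L^6}^6$ tends to
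zero along some sequence $t_n\to\infty$. By \eqref{eq:key}, condition
\eqref{eq:small} holds with $T=t_n$ for $n$ large, and
Proposition~\ref{prop:criterion} provides $u_+$.

For negative times, apply this result to $\bar u(-t,x)$. This function
solves \eqref{eq:nls} with initial datum $\bar u_0$, and
$U(-t)\bar u(-t)=\overline{v(-t)}$.
\qed

\begin{remark}
The assumption on the mass was used only to bound $P$ from below.
Conversely, if $v(t)$ converges in $\Sigma$ as $t\to+\infty$, then
\eqref{eq:GN} with $r=4$ shows that $P$ is bounded from below on
$[0,\infty)$. So a solution of arbitrary mass scatters forward in
$\Sigma$ if and only if $\inf_{t\ge0}P(t)>-\infty$.
\end{remark}

\section{Slightly supercritical masses}
\label{sec:above}

To prove Proposition~\ref{prop:above}, we locate the time $T$ explicitly.
Take $m=2M(Q)$, let $\delta$ be given by
Proposition~\ref{prop:criterion}, and set
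\[
  T_0=1+\frac{2R^2}{\delta^2},\qquad L=\frac{6mR^2}{\delta^4},\qquad
  T_1=e^LT_0.
\]
Since $m$ and $\delta$ are absolute constants, there is an absolute
constant $c_0>0$ such that $1+mT_1^2\le e^{c_0R^2}$ for all $R\ge1$.

Let $u_0$ be as in the proposition; in particular $M(u_0)\le m$. From
$P(T_1)\le R^2$ and \eqref{eq:pointwise}, we get
\[
  \|J(T_1)u(T_1)\|_{L^2}^2\le R^2+\tfrac38mT_1^2\le R^2e^{c_0R^2}.
\]
Hence $P(T_1)\ge-R^2$ by \eqref{eq:lower}, and \eqref{eq:pc} yields
\[
  \int_{T_0}^{T_1}t^2\|u(t)\|_{L^6}^6\,\frac{dt}{t}\le\frac32R^2.
\]
There is therefore $T\in[T_0,T_1]$ with
$T^2\|u(T)\|_{L^6}^6\le3R^2/(2L)=\delta^4/(4m)$. At this time, each term
on the right of \eqref{eq:key} is at most $\delta^2/2$, so
\eqref{eq:small} holds. Proposition~\ref{prop:criterion} gives forward
scattering, and negative times are handled as before.
\qed

\end{document}
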